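# Tight Memory Bounds for Uniformity and Closeness Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ samples from unknown distributions on $k$ keys, a uniformity tester decides whether a distribution is uniform or $\varepsilon$-far from uniform. A closeness tester decides whether two distributions are equal or $\varepsilon$-far apart. The number of samples needed is known for both tasks. For testers that read their samples once and have limited memory, the known bounds have been polynomially far apart since the work of Diakonikolas, Gouleakis, Kane and Rao (COLT 2019).

We determine the memory needed for both tasks. For $\varepsilon\le 1/100$ and every $n$ above a constant multiple of the sample complexity, it is, up to an additive $O(\log n)$ bits,
$$\Theta\!\left(\frac{k}{\varepsilon^4n^2}\log\binom{n+k}{k}\right)\ \text{ for uniformity},\qquad \Theta\!\left(\frac{k^2}{\varepsilon^4n^2}\log\Big(2+\frac nk\Big)\right)\ \text{ for closeness}.$$
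In particular, closeness can require polynomially more memory than uniformity. One step of the lower bounds resembles the encoding argument behind Daisy Bloom filters, in which a data structure serves as a code for its own random input and each key is charged separately.

## 1 Introduction

We give matching upper and lower bounds on the memory needed to test distributions from a stream of samples. With unlimited memory, uniformity testing takes $\Theta(n_{\rm u})$ samples [13] and closeness testing takes $\Theta(n_{\rm c})$ samples [8], where
$$n_{\rm u}\triangleq \sqrt k/\varepsilon^2,\qquad n_{\rm c}\triangleq\max\{\sqrt k/\varepsilon^2,\ k^{2/3}/\varepsilon^{4/3}\}.$$
The testers that achieve these bounds store the histogram of their samples. We ask how much of this memory can be saved when more samples are available.

**Definition 1.** An *$(n,m)$-tester* reads $n$ independent samples one at a time, keeps at most $m$ bits after each sample, and answers from its final state. It must be correct with probability at least $2/3$ in the following cases.

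1. *Uniformity.* The samples come from a distribution $p$ on $[k]$. The tester must accept if $p$ is the uniform distribution $u$, and reject if $\|p-u\|_1\ge\varepsilon$.
2. *Closeness.* The tester chooses whether each sample comes from $p$ or from $q$. It must accept if $p=q$, and reject if $\|p-q\|_1\ge\varepsilon$.

Our lower bounds allow the updates to depend on the time and on a free random tape. Our testers pay for their own clock and hash functions.

**The open problem.** Diakonikolas, Gouleakis, Kane and Rao [10] proved that uniformity requires $m=\Omega(k/(\varepsilon^2n))$. They strengthened this to $\Omega(k\log k/(\varepsilon^4n))$ under the conditions $n<k^{0.9}$ and $m\ge n^2/k^{0.9}$. Their testers, and the simpler ones of Canonne and Yang [7], use $\tilde O(k/(\varepsilon^4n))$ bits for uniformity and $\tilde O(k^2/(\varepsilon^4n^2))$ bits for closeness.

These bounds leave polynomial gaps. For uniformity with $n=k$, they place the memory between $\varepsilon^{-2}$ and roughly $\varepsilon^{-4}$. For closeness with constant $\varepsilon$ and $n=\Theta(k^{2/3})$, they place it between roughly $k^{1/3}$ and $k^{2/3}$. To our knowledge, neither gap has been closed.

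**Filters and testers.** Bercea, Houen and Pagh [4] bound the size of a filter whose input consists of $n$ independent samples. They use the filter to re-encode those samples, with code lengths that depend on the key and with a cap on what any one key can save. Kraft's inequality then bounds the total saving by the size of the filter.

We apply the Donsker–Varadhan inequality, which has a similar coding interpretation, to the state of a tester. A state has no set of accepted keys, but it does predict, for each key, how the sample deviates from its mean. These predictions, suitably capped, define our code lengths.

### 1.1 Our Contributions

Define
$$\mathsf{LB}_{\rm u}\triangleq\begin{cases}\dfrac{k}{\varepsilon^4 n}\log(2+k/n)&\text{if } n\le k,\\[2ex] \dfrac{k^2}{\varepsilon^4n^2}\log(2+n/k)&\text{if } n>k,\end{cases}\qquad\qquad \mathsf{LB}_{\rm c}\triangleq\frac{k^2}{\varepsilon^4n^2}\log(2+n/k).$$
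Up to constants, $\mathsf{LB}_{\rm u}$ equals $(n_{\rm u}/n)^2\log\binom{n+k}{k}$. This is the cost of storing the histogram on an $(n_{\rm u}/n)^2$ fraction of the keys.

**The lower bound.** Our main result holds for every number of samples.

**Theorem 2 (Lower bound).** *Let $k\ge2$ and $0<\varepsilon\le1/100$. Every $(n,m)$-tester for uniformity has $m=\Omega(\mathsf{LB}_{\rm u})$. Every $(n,m)$-tester for closeness has $m=\Omega(\mathsf{LB}_{\rm c})$.*

The Donsker–Varadhan argument needs three additions.

- The cap hides keys with very large predictions. We show that a streaming algorithm can reach such predictions only by passing through moderate ones, for which it has already paid.
- For $n>k$, we show that the state pays separately for each of about $\log(n/k)$ time scales.
- For closeness, we show that a repeated key is unlikely to be one on which $p$ and $q$ differ.

**The space-efficient tester.** A single construction matches both bounds.

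**Theorem 3 (Space-efficient tester).** *There is an absolute constant $C$ such that:*

- *for $n\ge Cn_{\rm u}$, uniformity has an $(n,m)$-tester with $m=O(\mathsf{LB}_{\rm u}+\log n)$;*
- *for $n\ge Cn_{\rm c}$, closeness has an $(n,m)$-tester with $m=O(\mathsf{LB}_{\rm c}+\log n)$.*

We can also solve for $n$. Multiplying $n$ by a large constant divides either lower bound by a large constant. Moreover, $O(k/\varepsilon^2)$ samples bring both down to $O(\log(1/\varepsilon))$. Together with [8, 13], this gives the following.

**Corollary 4.** *Let $\varepsilon\le 1/100$, let $m$ be at least a sufficiently large constant times $\log(k/\varepsilon)$, and put $y=\varepsilon^4m$. The optimal number of samples is, up to constant factors:*

| | $y\le1$ | $y\ge 1$ |
|---|---|---|
| Uniformity | $n_{\rm u}+k\sqrt{\log(2+1/y)/y}$ | $n_{\rm u}+k\log(2+y)/y$ |
| Closeness | $n_{\rm c}+k\sqrt{\log(2+1/y)/y}$ | $n_{\rm c}+k/\sqrt y$ |

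### 1.2 Related Work

**Testing with little memory.** The closest works are [10] and [7], discussed above. Berg, Ordentlich and Shayevitz [5] study the number of states needed for uniformity testing when samples are unlimited.

**Lower bound techniques.** Our uniformity instance is that of Paninski [13], with a continuous prior. Hiding light keys among heavy ones is the standard way to make closeness hard [3, 8, 11]. Tracking information one sample at a time appears in [10] and in [14]. Barnes, Han and Özgür [2] bound the Fisher information of a short message, and Proposition 8 is a streaming bound of this kind. The idea of charging memory at many time scales comes from the coin problem of Braverman, Garg and Woodruff [6]. Our proofs do not rely on the results of these papers.

**Algorithmic techniques.** Our tester uses random signs [1], signed buckets [9], and weights in the spirit of the flattening step of Diakonikolas and Kane [11]. Hashing the domain is also used in [7, 10]. Discarding most of the keys is what lets us reach the right logarithmic factors.

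### 1.3 Paper Organization

Sec. 2 collects the tools we need. Sec. 3 proves Theorem 2, and Sec. 4 proves Theorem 3.

## 2 Preliminaries

Information is measured in nats, so an $m$-bit state has entropy at most $m$. We write $\|\cdot\|$ for the Euclidean norm. We use three standard facts.

- Pinsker's inequality states that $\mathrm{KL}\ge2\,\mathrm{TV}^2$.
- A random sign with mean $b$ has divergence at most $b^2$ from a uniform sign.
- A random sign $\sigma$ with mean $b$ satisfies $\mathbb E\,e^{v(\sigma-b)}\le e^{v^2/2}$ (Hoeffding's lemma).

We use the following form of the Donsker–Varadhan inequality.

**Lemma 5 (Encoding inequality).** *Let $V$ and $W$ be random variables with finite ranges, and let $P$ be the law of $V$. For each value $w$ of $W$, let $f_w$ be a real function, and put $z_w=\sum_vP(v)e^{f_w(v)}$. Then*
$$\mathbb E\,f_W(V)\le I(V;W)+\mathbb E\ln z_W .$$

*Proof.* For each $w$, the code lengths $\ln(1/P(v))-f_w(v)+\ln z_w$ satisfy Kraft's inequality. Their expectation is therefore at least $H(V\mid W)$. That is, $H(V\mid W)\le H(V)-\mathbb Ef_W(V)+\mathbb E\ln z_W$. ∎

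## 3 The Lower Bound

### 3.1 The Hard Instances

Let $d=\lfloor k/2\rfloor$ and $\eta=80\varepsilon<1$. We use the keys $[d]\times\{\pm1\}$ and call $x\in[d]$ a *cell*. If $k$ is odd, we replace each sample by the remaining key with probability $1/k$. This preserves uniformity and equality, and multiplies distances by at least $2/3$.

An instance consists of a distribution $w$ on cells and biases $b_x\in[-1,1]$. It generates independent samples $X_i=(U_i,\sigma_i)$, where $U_i\sim w$ and the sign $\sigma_i$ has mean $b_{U_i}$. Let $p$ be the law of $(U_i,\sigma_i)$ and $q$ the law of $(U_i,-\sigma_i)$. Each $X_i$ can thus answer a request for either distribution.

Let $\theta_1,\dots,\theta_d$ be independent and uniform on $[-1,1]$. We choose $w$ and a set $\mathcal H$ of *heavy* cells as follows.

- *Uniformity instance.* Here $w$ is uniform and $\mathcal H=\emptyset$.
- *Closeness instance*, for $n\le d/8$. Here $\mathcal H$ is a uniformly random set of $2n$ cells, independent of $\theta$, and
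$$w_x=\frac1{2d}+\frac{[x\in\mathcal H]}{4n}.$$

Under $\mathbb P_0$, all biases are zero and the tester must accept. Under $\mathbb P_1$, we set $b_x=\eta\theta_x[x\notin\mathcal H]$.

Let $\bar\theta$ be the average of $|\theta_x|$ over $x\notin\mathcal H$. If $\bar\theta<1/40$, then more than half of these cells have $|\theta_x|<1/20$. By Markov's inequality, this has probability at most $1/10$. Under $\mathbb P_1$, the first instance has $\|p-u\|_1=\eta\bar\theta$ and the second has $\|p-q\|_1\ge\frac34\eta\bar\theta$. Even after the correction for odd $k$, the distance is therefore at least $\varepsilon$ with probability at least $9/10$.

A correct tester thus distinguishes $\mathbb P_0$ from $\mathbb P_1$ with advantage at least $1/5$. Fix its random tape so that this remains true. Its state $M_t$ is now a function of $t$, $M_{t-1}$ and $X_t$, and Pinsker's inequality gives
$$\mathrm{KL}\big(\mathbb P_1(M_n)\,\|\,\mathbb P_0(M_n)\big)\ge 2/25. \tag{1}$$

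All expectations in the rest of this section are under $\mathbb P_1$. With $e_x$ the $x$-th unit vector of $\mathbb R^d$, define
$$\xi_i\triangleq(\sigma_i-b_{U_i})\,e_{U_i},\qquad S_t\triangleq\xi_1+\dots+\xi_t.$$
The next lemma shows that a state can predict $\theta$ only by predicting $S_t$.

**Lemma 6.** *Let $\mathcal W$ be trivial in the uniformity instance, and let $\mathcal W=(\mathcal H,U_1,\dots,U_t)$ in the closeness instance. Conditioned on any value of $\mathcal W$, every $x\notin\mathcal H$ satisfies*
$$\mathbb E\big[\mathbb E[\theta_x\mid M_t]^2\big]\le\frac{\eta^2}4\,\mathbb E\big[\mathbb E[S_{t,x}\mid M_t,\theta]^2\big].$$

*Proof.* Since $\theta$ is independent of $\mathcal W$, it remains uniform after conditioning. Put $f=\mathbb E[\theta_x\mid M_t]$ and $F(\theta)=\mathbb E[f\mid\theta]$.

The likelihood of the first $t$ samples depends on $\theta_x$ through one factor $1+\eta\theta_x\sigma_i$ for each $i$ with $U_i=x$. Since $\sigma/(1+b\sigma)=(\sigma-b)/(1-b^2)$ for $\sigma=\pm1$,
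$$\frac{\partial F}{\partial\theta_x}=\frac{\eta}{1-\eta^2\theta_x^2}\,\mathbb E[fS_{t,x}\mid\theta].$$
Integration by parts on $[-1,1]$ gives
$$\mathbb Ef^2=\mathbb E[\theta_xF]=\mathbb E\Big[\frac{1-\theta_x^2}2\,\frac{\partial F}{\partial\theta_x}\Big]\le\frac\eta2\,\mathbb E\big[\,|f|\cdot|\mathbb E[S_{t,x}\mid M_t,\theta]|\,\big].$$
The claim follows from Cauchy–Schwarz. ∎

### 3.2 What a Small State Can Predict

In this subsection we take the uniformity instance and fix $\theta$, so the samples are independent. Given $U_i=x$, the $x$-th coordinate of $\xi_i$ has mean $0$, variance at most $1$ and absolute value at most $2$.

Let $\mathcal F_s$ denote the first $s$ samples. For $s\le t$, define
$$Z_{s,t}\triangleq\mathbb E[S_t-S_s\mid\mathcal F_s,M_t],\qquad a(s,t)\triangleq\mathbb E\|Z_{s,t}\|^2.$$
Let $s\le s'\le t$. The state $M_t$ is a function of $M_{s'}$ and of samples that are independent of $\mathcal F_{s'}$. This gives the first identity below, and the tower rule gives the second:
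$$\begin{aligned}\mathbb E[S_{s'}-S_s\mid\mathcal F_s,M_t]&=\mathbb E[Z_{s,s'}\mid\mathcal F_s,M_t],\\ \mathbb E[S_t-S_{s'}\mid\mathcal F_s,M_t]&=\mathbb E[Z_{s',t}\mid\mathcal F_s,M_t].\end{aligned}\tag{2}$$
Hence $Z_{s,t}$ is a conditional expectation of $Z_{s,s'}+Z_{s',t}$. These two terms are orthogonal, because the first is determined by $\mathcal F_{s'}$ and the second has mean zero given $\mathcal F_{s'}$. Therefore
$$a(s,t)\le a(s,s')+a(s',t).\tag{3}$$

For $\tau>0$, define
$$\kappa(\tau)\triangleq\begin{cases}1/\ln(e/\tau)&\text{if }\tau\le1,\\ \tau&\text{if }\tau\ge1.\end{cases}$$

**Lemma 7.** *Let $s\le s'\le t$ and $\tau\ge(s'-s)/d$ with $\tau>0$. Put*
$$Y=\mathbb E[S_{s'}-S_s\mid\mathcal F_s,M_t],\qquad J=I(M_t;X_{s+1},\dots,X_{s'}\mid\mathcal F_s).$$
*Then:*

1. $a(s,s')\le136\,\kappa(\tau)\,m$;
2. *if $\tau\ge1$, then* $\mathbb E\|Y\|^2\le128\,\tau J+8m$.

*Proof.* Set the cap $R=8\max\{1,\tau\}$. For a vector $y$, let $\bar y$ be $y$ with every coordinate clipped to $[-R,R]$. Let $g(z)=(|z|-R)_+^2$ and $G(y)=\sum_xg(y_x)$. Then $G$ is convex, and
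$$\|y\|^2\le2\|\bar y\|^2+2G(y).\tag{4}$$
We bound the two parts separately.

*Below the cap.* The inequality $e^z\le1+z+z^2e^{|z|}/2$ implies that every fixed vector $v$ satisfies
$$\ln\mathbb E\,e^{\langle v,\xi_i\rangle}\le\frac1{2d}\sum_xv_x^2e^{2|v_x|}.$$
Condition on $\mathcal F_s$ and apply Lemma 5 with $V=(X_{s+1},\dots,X_{s'})$, $W=M_t$ and $f_W(V)=\lambda\langle\bar Y,S_{s'}-S_s\rangle$, where $\lambda=1/(32\kappa(\tau))$. Averaging over $\mathcal F_s$ gives
$$\lambda\,\mathbb E\|\bar Y\|^2\le\lambda\,\mathbb E\langle\bar Y,Y\rangle\le J+\tfrac12\tau\lambda^2e^{2\lambda R}\,\mathbb E\|\bar Y\|^2.$$
The quantity $\tau\lambda e^{2\lambda R}$ equals $\sqrt e/32$ if $\tau\ge1$, and $\sqrt{e\tau}\ln(e/\tau)/32$ if $\tau\le1$. In both cases it is at most $1$. Hence
$$\mathbb E\|\bar Y\|^2\le64\,\kappa(\tau)J.\tag{5}$$

*Above the cap.* For $|\zeta|\le2$, Taylor's theorem gives
$$g(z+\zeta)\le g(z)+g'(z)\zeta+\zeta^2\,[\,|z|>R-2\,]\le g(z)+g'(z)\zeta+\frac{\zeta^2z^2}{(R-2)^2}.$$
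By (2), $Z_{s,i+1}$ is a conditional expectation of $Z_{s,i}+\xi_{i+1}$. The vector $\xi_{i+1}$ is independent of $Z_{s,i}$, and it touches each coordinate with probability $1/d$. By Jensen's inequality,
$$\mathbb EG(Z_{s,i+1})\le\mathbb EG(Z_{s,i}+\xi_{i+1})\le\mathbb EG(Z_{s,i})+\frac{a(s,i)}{d(R-2)^2}.$$
Let $a^*=\max_{s\le i\le s'}a(s,i)$. Summing from $Z_{s,s}=0$ and using $R-2\ge6\max\{1,\tau\}$, we obtain
$$\mathbb EG(Z_{s,i})\le\frac{a^*}{36\max\{1,\tau\}}\qquad(s\le i\le s').\tag{6}$$

*Combining the two parts.* Inequality (5) also applies with both $s'$ and $t$ replaced by any $i\in[s,s']$. In that case $Y=Z_{s,i}$ and $J\le m$. With (4) and (6), this gives $a^*\le128\kappa(\tau)m+a^*/18$, which proves the first claim.

Now let $\tau\ge1$. By (2), Jensen's inequality, (6) and the bound on $a^*$,
$$\mathbb EG(Y)\le\mathbb EG(Z_{s,s'})\le4m.$$
The second claim follows from (4) and (5). ∎

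**Proposition 8.** *Let $\tau=n/d$. Then*
$$\frac1n\sum_{t=1}^na(0,t)\le\begin{cases}136\,m/\ln(e/\tau)&\text{if }\tau\le1,\\ 1600\,m\tau/(1+\lfloor\log_4\tau\rfloor)&\text{if }\tau\ge1.\end{cases}$$

*Proof.* The first case follows from Lemma 7(1). For the second, let $j^*=\lfloor\log_4\tau\rfloor$.

Fix $t$. For $0\le j\le j^*$, put
$$s_j=\max\{0,t-4^jd\},\qquad \alpha_j(t)=4^{-j}a(s_j,t).$$
For $j\ge1$, put $J_j=I(M_t;X_{s_j+1},\dots,X_{s_{j-1}}\mid\mathcal F_{s_j})$. These blocks of samples are disjoint, so the chain rule gives $\sum_jJ_j\le H(M_t)\le m$.

By (2),
$$Z_{s_j,t}=\mathbb E[S_{s_{j-1}}-S_{s_j}\mid\mathcal F_{s_j},M_t]+\mathbb E[Z_{s_{j-1},t}\mid\mathcal F_{s_j},M_t].$$
Bound the first term by Lemma 7(2) with parameter $4^j$, and the second by Jensen's inequality. This yields
$$a(s_j,t)\le2(128\cdot4^jJ_j+8m)+2a(s_{j-1},t),$$
or equivalently
$$\alpha_j(t)\le256J_j+16\cdot4^{-j}m+\tfrac12\alpha_{j-1}(t).$$
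Lemma 7(1) gives $\alpha_0(t)\le136m$. Summing over $j$ and rearranging,
$$\sum_{j=0}^{j^*}\alpha_j(t)\le800\,m.\tag{7}$$

Next fix $j$ and let $h=4^jd\le n$. By (3), $a(0,t)$ is at most the sum of $a(\max\{0,t'-h\},t')$ over the positive times $t'=t,\ t-h,\ t-2h,\dots$. As $t$ ranges over $[n]$, each $t'$ occurs at most $\lceil n/h\rceil\le2n/h$ times. Hence
$$\sum_{t=1}^na(0,t)\le2\tau\sum_{t=1}^n\alpha_j(t).$$
Sum this inequality over the $j^*+1$ values of $j$ and apply (7). ∎

### 3.3 Uniformity

Under $\mathbb P_0$, the sample $X_{t+1}$ is uniform and independent of $M_t$. Under $\mathbb P_1$ and given $M_t$, its cell is still uniform, and its sign in cell $x$ has mean $\eta\,\mathbb E[\theta_x\mid M_t]$. By data processing and the chain rule, step $t+1$ increases the divergence between the two laws of the state by at most
$$\frac{\eta^2}d\,\mathbb E\big\|\mathbb E[\theta\mid M_t]\big\|^2.$$
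Write $a_\theta$ for the function $a$ of Sec. 3.2 at a given $\theta$. Then (1) and Lemma 6 give
$$\frac2{25}\le\frac{\eta^4}{4d}\sum_{t=0}^{n-1}\mathbb E\,a_\theta(0,t).$$
Proposition 8 holds for every $\theta$, and $a_\theta(0,0)=0$. With $\tau=n/d$, we conclude that
$$m=\Omega\Big(\frac{\ln(e/\tau)}{\eta^4\tau}\Big)\ \text{ if }\tau\le1,\qquad m=\Omega\Big(\frac{1+\log\tau}{\eta^4\tau^2}\Big)\ \text{ if }\tau\ge1.$$
Thus $m=\Omega(\mathsf{LB}_{\rm u})$. ∎

### 3.4 Closeness

A closeness tester can test uniformity by generating the samples of $q=u$ itself. For $n>d/8$ we have $\mathsf{LB}_{\rm c}=O(\mathsf{LB}_{\rm u})$, so Sec. 3.3 covers this range.

Now assume $n\le d/8$ and take the closeness instance. Put $\beta=4n/d\le1/2$ and $\mathcal U=(U_1,\dots,U_n)$. Let $N_x(t)$ be the number of occurrences of cell $x$ among the first $t$ samples. We first show that repeated cells are likely to be heavy.

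**Lemma 9.** *For every cell $x$,*
$$\mathbb P_1[x\notin\mathcal H\mid X_1,\dots,X_n,\theta]\le4\beta^{N_x(n)-1}.$$

*Proof.* Fix the samples and $\theta$, and let $N=N_x(n)$. The claim is trivial for $N=0$, so let $N\ge1$.

Consider a candidate heavy set that omits $x$. It contains at least $n$ cells that were never sampled. Exchange one of them for $x$. The prior probability does not change. The likelihood of each sample in cell $x$ grows by a factor of at least
$$\frac{1+d/(2n)}{1+\eta}\ge\frac1\beta,$$
and the likelihoods of the other samples do not change.

Each set containing $x$ arises from at most $d$ such exchanges. If $\rho$ is the probability in the statement, then $n\beta^{-N}\rho\le d(1-\rho)\le d$. Hence $\rho\le4\beta^{N-1}$. ∎

The sequence $\mathcal U$ has the same law under $\mathbb P_0$ and $\mathbb P_1$. Under $\mathbb P_0$, the sign $\sigma_{t+1}$ is uniform and independent of $(\mathcal U,M_t)$. Applying the chain rule to the pair $(\mathcal U,M_t)$, we get from (1) that
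$$\frac2{25}\le\sum_{t=0}^{n-1}\Gamma_t,\qquad\text{where }\ \Gamma_t\triangleq\mathbb E\big[\mathbb E[\sigma_{t+1}\mid\mathcal U,M_t]^2\big].\tag{8}$$

Fix $t$. Let $\mathcal W=(\mathcal H,U_1,\dots,U_t)$ and $z_x=\mathbb E[\theta_x\mid M_t,\mathcal W]$. Given $\mathcal H$, the later cells are independent of $\theta$ and of the first $t$ samples. So also $z_x=\mathbb E[\theta_x\mid M_t,\mathcal H,\mathcal U]$. Writing $U=U_{t+1}$, we have
$$\mathbb E[\sigma_{t+1}\mid\mathcal U,M_t]=\eta\,\mathbb E\big[[U\notin\mathcal H]\,z_U\mid\mathcal U,M_t\big].$$
Since $N_U(n)\ge N_U(t)+1$, Lemma 9 gives $\mathbb P_1[U\notin\mathcal H\mid\mathcal U,M_t]\le4\beta^{N_U(t)}$. By Cauchy–Schwarz,
$$\Gamma_t\le4\eta^2\,\mathbb E\big[\beta^{N_U(t)}[U\notin\mathcal H]\,z_U^2\big]=\frac{2\eta^2}d\,\mathbb E\sum_{x\notin\mathcal H}\beta^{N_x(t)}z_x^2.$$
The equality holds because, given $\mathcal H$ and the past, $U$ equals each cell outside $\mathcal H$ with probability $1/(2d)$.

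Let $y_x=\mathbb E[S_{t,x}\mid M_t,\theta,\mathcal W]$, which is zero when $N_x(t)=0$. We apply Lemma 6 and the bound $\beta^N\le\beta/N$ for $N\ge1$:
$$\Gamma_t\le\frac{\eta^4\beta}{2d}\,\mathbb E\sum_{x:\,N_x(t)\ge1}\frac{y_x^2}{N_x(t)}.\tag{9}$$

It remains to use the encoding inequality once more. Given $\theta$ and $\mathcal W$, the first $t$ signs are independent. Apply Lemma 5 to these signs, with $W=M_t$ and
$$f_W=\sum_{x:\,N_x(t)\ge1}\frac{y_x}{N_x(t)}\,S_{t,x}.$$
Let $\Sigma$ denote the sum in (9). Then $\mathbb Ef_W=\mathbb E\Sigma$, and Hoeffding's lemma gives $\ln z_W\le\Sigma/2$ for the normalizer in Lemma 5. Hence $\mathbb E\Sigma\le2m$.

Substituting into (9) and (8),
$$\frac2{25}\le\frac{n\,\eta^4\beta\, m}{d}=\frac{4\eta^4n^2m}{d^2}.$$
Thus $m=\Omega(k^2/(\varepsilon^4n^2))=\Omega(\mathsf{LB}_{\rm c})$. This completes the proof of Theorem 2. ∎

## 4 Space-Efficient Tester

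In this section we prove Theorem 3. For uniformity, the tester generates samples of $q=u$ itself. Let $\Delta=p-q$.

We use the constant $C_2=1000$, a sufficiently large constant $C_1$, and finally a constant $C$ that is large in terms of $C_1$. If $k<8C_1$, the tester compares the full empirical distributions using $O(\log n)$ bits. We therefore assume $k\ge8C_1$.

### 4.1 Construction

The tester runs $30$ independent trials in sequence and rejects if any trial rejects. Let $r=\lfloor n/150\rfloor$ and define
$$K\triangleq\Big\lceil C_1\Big(1+\frac{k^2}{\varepsilon^4r^2}\Big)\Big\rceil,\qquad B\triangleq\begin{cases}k&\text{for uniformity,}\\ \min\{r,k\}&\text{for closeness,}\end{cases}\qquad \ell\triangleq\lceil k/B\rceil.$$
The assumption on $n$ ensures $K\le B/2$. Also $k\le B\ell\le2k$.

Fix a prime $P\in[k,2k]$ and view the keys as elements of $\mathbb Z_P$. Each trial draws a random affine bijection $\pi$ of $\mathbb Z_P$ and, independently, four-wise independent uniform signs $s(x)$. For $0\le j<K$, *bucket* $j$ is
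$$T_j=\{x\in[k]:\ j\ell\le\pi(x)<(j+1)\ell\}.$$
Let $T$ be the union of the buckets. Each key lies in $T$ with probability $\gamma\triangleq K\ell/P$, and these events are pairwise nonpositively correlated. The parameters satisfy
$$\frac K{2B}\le\gamma\le\frac{2K}B,\qquad \sqrt K\ge\frac{\sqrt{C_1}\,k}{\varepsilon^2r},\qquad\gamma\varepsilon^2r\ge C_1.\tag{10}$$
The last inequality uses $B\le k$ and $1+z^2\ge2z$. Put $\nu_0\triangleq\sqrt K/(rB)$.

**Operations.** A trial uses at most $5r$ samples.

1. For closeness, draw $B$ samples from $\mu=(p+q)/2$ and let $c_j$ count those in $T_j$. For uniformity, set $c_j=0$.
2. Draw $r$ samples from each of $p$ and $q$, and let $\hat\Delta$ be the difference of their empirical distributions. Maintain only $E=\sum_xs(x)\hat\Delta_x$ and the values $A_j=\sum_{x\in T_j}s(x)\hat\Delta_x$.
3. Repeat with fresh samples to obtain the values $A_j'$.
4. Reject if $|E|\ge C_2/\sqrt r$, or if
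$$W\triangleq\sum_j\frac{A_jA_j'}{1+c_j}\ge C_2\nu_0.$$

If more than $C_2\gamma r$ samples fall in $T$, the trial *overflows*. It then stops updating the buckets and skips the test on $W$.

**Space.**

**Lemma 10.** *The tester uses $O(\mathsf{LB}_{\rm u}+\log n)$ bits for uniformity and $O(\mathsf{LB}_{\rm c}+\log n)$ bits for closeness.*

*Proof.* The seeds, the clock and $E$ take $O(\log n)$ bits, since $\log k=O(\log n)$. The vectors $(c_j)$, $(rA_j)$ and $(rA_j')$ lie in $\mathbb Z^K$ and have $\ell_1$-norm at most $Q=\lfloor C_2\gamma r\rfloor=O(Kr/B)$. There are at most $2^{\min\{K,Q\}}\binom{K+Q}K$ such vectors. They can therefore be stored in
$$O\Big(K\log\Big(1+\frac rB\Big)+\frac{Kr}B\log\Big(1+\frac Br\Big)\Big)$$
bits. This is $O(K\log(2+r/k))$ for closeness, and also for uniformity when $r\ge k$. For uniformity with $r<k$, it is $O(K(r/k)\log(2+k/r))$. Substituting $K=O(1+k^2/(\varepsilon^4n^2))$ proves the claim. ∎

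### 4.2 Analysis

We analyze $W$ as if the buckets were always updated, and account for overflow separately. Define
$$\delta_j=\sum_{x\in T_j}s(x)\Delta_x,\qquad V=\sum_j\frac{\delta_j^2}{1+c_j},\qquad v_j=\frac{p(T_j)+q(T_j)}{1+c_j},\qquad\nu=\frac{\|v\|}r.$$

**Lemma 11.** *Given $\pi$, $s$ and the counts $c_j$, the statistic $W$ has mean $V$ and variance at most $2\nu V+\nu^2$. For closeness, $\mathbb E\nu^2\le8\nu_0^2$. For uniformity, $\nu\le2\nu_0+\sqrt V/r$.*

*Proof.* The statistic $W$ is the inner product of two independent copies of the vector $(A_j/\sqrt{1+c_j})_j$. The mean $\tilde\delta$ of this vector satisfies $\|\tilde\delta\|^2=V$. Each sample affects at most one coordinate, so its covariance matrix satisfies $\Lambda\preceq\mathrm{diag}(v)/r$. Hence
$$\mathrm{Var}\,W=2\tilde\delta^{\top}\Lambda\tilde\delta+\mathrm{tr}\,\Lambda^2\le2\nu V+\nu^2.$$

For closeness, $c_j$ is binomial with parameters $B$ and $\mu(T_j)$. If $\mu(T_j)>0$, then
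$$\mathbb E\frac1{(1+c_j)^2}\le\mathbb E\frac2{(1+c_j)(2+c_j)}\le\frac2{B^2\mu(T_j)^2}.$$
So $\mathbb Ev_j^2\le8/B^2$ for every $j$.

For uniformity, each bucket holds at most one key, so $v_j\le2/k+|\delta_j|$. ∎

We also use the following consequence of four-wise independence. A positive semidefinite quadratic form $\Phi$ in the signs $s(x)$ satisfies $\mathbb E\Phi^2\le3(\mathbb E\Phi)^2$. By the Paley–Zygmund inequality,
$$\Pr[\Phi\ge\tfrac12\mathbb E\Phi]\ge1/12.\tag{11}$$

**Lemma 12.** *If $p=q$, a trial rejects with probability at most $10^{-5}$. If $\|\Delta\|_1\ge\varepsilon$, it rejects with probability at least $1/20$.*

*Proof.* Given $s$, the statistic $E$ has mean $\langle s,\Delta\rangle$ and variance at most $2/r$.

Suppose $p=q$. Then $\mathbb EE^2\le2/r$, and Lemma 11 gives $\mathbb EW^2\le8\nu_0^2$. So the trial rejects with probability at most $10/C_2^2=10^{-5}$.

Now suppose $\|\Delta\|_1\ge\varepsilon$. We distinguish two cases.

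*Case 1: $\|\Delta\|^2\ge8C_2^2/r$.* By (11), we have $|\langle s,\Delta\rangle|\ge2C_2/\sqrt r$ with probability at least $1/12$. Chebyshev's inequality then shows that $|E|\ge C_2/\sqrt r$ with probability at least $1/12-2/C_2^2>1/20$.

*Case 2: $\|\Delta\|^2<8C_2^2/r$.* For $x\in T$, let $c(x)$ be the count $c_j$ of its bucket. Each of the following events fails with probability at most $1/200$.

- (a) $\sum_{x\in T}|\Delta_x|\ge\gamma\varepsilon/2$. This sum has mean at least $\gamma\varepsilon$ and variance at most $\gamma\|\Delta\|^2$. By (10), the failure probability is at most $32C_2^2/C_1$.
- (b) $\sum_{x\in T}(1+c(x))\le800\gamma k$. Two distinct keys share a bucket with probability at most $\gamma\ell/P$. So this sum has mean at most $\gamma k+\gamma B+Bk\gamma\ell/P\le4\gamma k$.
- (c) For closeness, $\nu\le40\nu_0$. This follows from Lemma 11.
- (d) The trial does not overflow. The expected number of samples in $T$ is at most $5\gamma r$.

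Events (a) and (b) do not depend on $s$. When they hold, Cauchy–Schwarz gives
$$\mathbb E_sV=\sum_{x\in T}\frac{\Delta_x^2}{1+c(x)}\ge\frac{(\gamma\varepsilon/2)^2}{800\gamma k}=\frac{\gamma\varepsilon^2}{3200k}.$$
By (11), $V\ge\frac12\mathbb E_sV$ with probability at least $1/12$. If this happens together with (a) and (b), then (10) gives
$$V\ge\frac{K\varepsilon^2}{12800\,Bk}\ge\frac{\sqrt{C_1}}{12800}\,\nu_0 .$$
For uniformity, the same bound gives $r^2V\ge C_1/(12800\,\varepsilon^2)$.

For large enough $C_1$, it follows that $V\ge2C_2\nu_0$ and $\nu\le V/10^4$. The latter uses (c) for closeness and Lemma 11 for uniformity. Chebyshev's inequality now gives $W\ge V/2\ge C_2\nu_0$, except with probability less than $1/200$. In total, the trial rejects with probability at least $1/12-5/200>1/20$. ∎

Over $30$ trials, the tester wrongly rejects with probability at most $30\cdot10^{-5}$. It wrongly accepts with probability at most $(19/20)^{30}<1/3$. Together with Lemma 10, this proves Theorem 3. ∎

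### 4.3 Remarks

Our results extend to testing identity with a known distribution $q$. Goldreich [12] gives a randomized map from $[k]$ to $[6k]$, depending only on $q$, that sends $q$ to the uniform distribution. It sends every distribution that is $\varepsilon$-far from $q$ to one that is $\varepsilon/3$-far from uniform. The map acts on one sample at a time. If the description of $q$ is not charged, the worst-case memory for identity testing is therefore also $\Theta(\mathsf{LB}_{\rm u})$, up to an additive $O(\log n)$ bits.

Our bounds concern a single pass and constant error probability. We do not determine the tradeoff when the memory is below $\log(k/\varepsilon)$ bits, and we have not optimized the constant $1/100$ in Theorem 2.
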